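\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ns}{N_{\mathrm{seq}}}
\newcommand{\Np}{N_{\mathrm{par}}}
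\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{subsection}
\allowdisplaybreaks

\begin{document}
\title{The amortized cost of transforming an unknown unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of queries per use needed to turn a black box
for an unknown $U\in\SU(d)$ into a black box for $f(U)$, for every
smooth $f$, in the limit of many uses and vanishing error. For
sequential uses it is the value of the semidefinite program that Odake,
Yoshida and Murao obtained as a lower bound. For parallel uses it is
the value of the same program with complete positivity relaxed to
positivity.

For the transpose and the inverse we attain the sequential rate with no
error, in every dimension. A state prepared once with $d(d-1)/2$
queries allows each $U^\T$ to be applied with $d+1$ queries and each
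$U^{-1}$ with $d^2-1$ queries, and is returned intact. No program state
can lower either cost.
\end{abstract}

\maketitle

\section*{Introduction}\noindent
Quantum algorithms that query a unitary $U$ often need its conjugate,
transpose or inverse as well. When $U$ is a black box on $\C^d$, these
operations have to be built from queries to $U$. This can be done
exactly: $d-1$ queries suffice for the conjugate \cite{MSM}, and about
$\pi d^2/2$ for the transpose or the inverse \cite{CMLZW}. In the other
direction, Odake, Yoshida and Murao \cite{OYM} differentiated the
circuit and obtained a semidefinite program that bounds from below the
cost of any exact transformation $U\mapsto f(U)$. Its values for the
conjugate, transpose and inverse are $d-1$, $d+1$ and $d^2-1$.

The last two values cannot be reached in a single use, and \cite{OYM}
raises the possibility of reaching them \emph{catalytically}, with the
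help of a state that is prepared once and then reused. This happens for
$d=2$ \cite{YSM}. Y.-A.~Chen \cite{Chen} recently gave a catalytic
algorithm for the transpose when $d=3$, and showed that in any
dimension the cost per use is at least $d+1$ for the transpose and
$d^2-1$ for the inverse. We know of no earlier algorithm meeting these
bounds in higher dimensions, nor of a formula for the cost per use of a
general $f$.

We settle both questions. The bounds $d+1$ and $d^2-1$ are attained
exactly for every $d$, by a single explicit catalyst. For an arbitrary
smooth $f$, with error tending to zero, the semidefinite program gives
the true cost per sequential use. When the uses are made in parallel
the cost can be much lower, and we determine it too. For the three
basic transformations the costs per use are
\[
\begin{array}{l|ccc}
 & \overline U & U^\T & U^{-1}\\ \hline
\text{sequential} & d-1 & d+1 & d^2-1\\
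\text{parallel} & d-1 & 1 & d-1 .
\end{array}
\]

The exact algorithms share a determinant twist with the method by which
Dipper and Doty
\cite{DD} relate rational and polynomial representations of the general
linear group. They work in the finite dimensional coefficient spaces of
mixed tensor space $\E^{\otimes r}\otimes(\E^*)^{\otimes s}$, and move
between these spaces by multiplying by the determinant. For us the
input is a vector of $\E^*$, so the states of the algorithm are
labelled by weights of $\E^{\otimes r}\otimes\E^*$. The queries add one
full column to the highest weight of the catalyst. This multiplies the
catalyst by $\det U$, which is only a phase, and so it can be used
again. The isomorphism $\E^*\otimes\det\simeq\Lambda^{d-1}\E$, which
underlies \cite[\S6]{DD} and was brought to quantum algorithms in
\cite{MSM}, then turns $d-1$ transpositions into one inversion.

Three elementary lemmas are collected in \S\ref{1}, and the model and
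the two cost functions are defined in \S\ref{2}. In \S\ref{3} we
compute the effect of one query on certain coefficient functions. This
is close in spirit to the Clebsch--Gordan form of symmetric circuits
in \cite{GYMO}. The catalytic algorithms are constructed in \S\ref{4}.
In \S\ref{5} we extend the argument of \cite{OYM} to small nonzero
errors; a framework of this kind was asked for in \cite{CYZ}, which
treats the inverse. The matching upper bounds are proved in
\S\S\ref{6}--\ref{7}. Their only outside inputs are the tomography
theorem of \cite{HKOT} and the de Finetti theorem of \cite{CKMR}. We
end with examples in \S\ref{8}.

\section{General lemmas}\label{1}\noindent
\subsection{}
Hilbert spaces are finite dimensional, and spaces of linear maps carry
the Hilbert--Schmidt inner product. For operators, $\|\cdot\|$ is the
operator norm unless the operator is being viewed as a vector of such a
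space. Distances between channels are measured in the diamond norm, and
$\Ad F$ is the channel $\rho\mapsto F\rho F^*$.

A \emph{family} indexed by a set $Z$ is a map $\Xi$ from $Z$ to a
Hilbert space. Its \emph{kernel} is the function
$(z,z')\mapsto\langle\Xi(z),\Xi(z')\rangle$. Describing query
algorithms by kernels goes back to \cite{BSS}, and depends on the
following fact.

\begin{lem}\label{gram}
If the families $\Xi:Z\to\HH$ and $\Xi':Z\to\HH'$ have the same kernel,
there are a unit vector $v_0$ in an auxiliary space $\HH''$ and an
isometry $A:\HH\to\HH'\otimes\HH''$ with $A\Xi(z)=\Xi'(z)\otimes v_0$
for all $z$.
\end{lem}

\begin{proof}
The formula preserves inner products, so it defines an isometry on the
span of the vectors $\Xi(z)$. This extends to $\HH$ if $\HH''$ is large
enough.
\end{proof}

The next lemma is a special case of the continuity of Stinespring
dilations \cite{KSW}.

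\begin{lem}\label{close}
Let $W:\HH\to\HH\otimes\HH'$ be an isometry and $F$ a unitary on $\HH$.
If the channel $\rho\mapsto\tr_{\HH'}W\rho W^*$ is within $\eps\le1$ of
$\Ad F$, then $\|W-F\otimes v\|\le\sqrt\eps$ for some unit vector
$v\in\HH'$.
\end{lem}

\begin{proof}
We may take $F=1$. For a state $\rho$ put $w(\rho)=\tr_\HH(W\rho)\in\HH'$.
Then $\|w(\rho)\|^2$ is the fidelity with which the channel preserves a
purification of $\rho$, so it is at least $1-\eps/2$. The vectors
$w(\rho)$ form a compact convex set. Let $w_0$ be its point nearest to
the origin, and put $v=w_0/\|w_0\|$. Then
$\operatorname{Re}\langle v,w(\rho)\rangle\ge\|w_0\|\ge1-\eps/2$ for
every $\rho$. Taking for $\rho$ the projection onto a unit vector $\psi$
gives $\|W\psi-\psi\otimes v\|^2\le\eps$.
\end{proof}

The last lemma is a classical identity; compare \cite[III.1]{Mac}.

\begin{lem}\label{sum}
For distinct numbers $\ell_1,\dots,\ell_m$ we have
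\[
\sum_{\pi\in\Sym_m}\ \prod_{a<b}
\Bigl(1-\frac1{\ell_{\pi(a)}-\ell_{\pi(b)}}\Bigr)=m!.
\]
\end{lem}

\begin{proof}
Multiplying the sum by $\Delta=\prod_{a<b}(\ell_a-\ell_b)$ gives an
alternating polynomial of degree at most $\deg\Delta$. It is therefore
a constant multiple of $\Delta$, and its top degree part is
$m!\,\Delta$.
\end{proof}

\section{Algorithms and their costs}\label{2}\noindent
\subsection{}
Fix $d\ge2$ and put $\E=\C^d$. An \emph{algorithm with $N$ queries} is
an expression
\begin{equation}\label{alg}
W(U)=A_N(U\otimes1)A_{N-1}\cdots A_1(U\otimes1)A_0,
\end{equation}
where $U$ acts on a tensor factor $\E$ and the $A_j$ are isometries
independent of $U$. Its channel is obtained by tracing out a specified
tensor factor of the target of $A_N$. Procedures with measurements and
random choices, making at most $N$ queries on every branch, are brought
to this form by purifying and inserting dummy queries.

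Let $G$ be a closed subgroup of $\SU(d)$ and $f:G\to\UU(D)$ a smooth
map. We always assume that $f(\zeta U)$ is a scalar multiple of $f(U)$
when $\zeta$ is a scalar matrix in $G$. This is necessary, because the
channel of \eqref{alg} does not distinguish $U$ from $\zeta U$.

\begin{defn}
Let $\Ns(k,\eps)$ be the least $N$ with the following property: for
every algorithm making $k$ queries to a unitary on $\C^D$, there is an
algorithm with $N$ queries whose channel at $U$ is within $\eps$ of the
channel of the first at $f(U)$, for all $U\in G$. Let $\Np(k,\eps)$ be
the least number of queries of an algorithm whose channel is within
$\eps$ of $\Ad f(U)^{\otimes k}$ for all $U\in G$.
\end{defn}

\subsection{Catalysts}\label{cat}
A \emph{program} is a unit vector $\Pi(U)$ produced by an algorithm
with no input, say with $P$ queries. An algorithm $W$ with $M$ queries
is \emph{catalytic for $f$} with this program if
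\[
W(U)\bigl(\Pi(U)\otimes\psi\bigr)
=\theta(U)\,\Pi(U)\otimes f(U)\psi\otimes v_0
\qquad(\psi\in\C^D),
\]
where $\theta(U)$ is a phase and $v_0$ is a fixed vector. By linearity
this also holds when the input is entangled with other registers. The
program can thus be reused indefinitely, and $\Ns(k,0)\le P+kM$.

\subsection{The cost of a derivative}\label{cost}
Let $\g$ be the space of Hermitian matrices $H$ with $e^{isH}\in G$ for
all real $s$. The derivative of $f$ at $U_0\in G$ is the real linear
map
\[
g_{U_0}(H)=-i\,f(U_0)^{-1}\frac{d}{ds}\Big|_{s=0}f(U_0e^{isH})
\]
from $\g$ to the Hermitian matrices of size $D$. For any real linear
map $g$ between these spaces, let $c(g)$ be the least $c\ge0$ for which
there is a completely positive map $\Phi:\End(\E)\to\End(\C^D)$ with
\begin{equation}\label{sdp}
\Phi(1)=c\cdot1,\qquad \Phi(H)-g(H)\in\R\cdot1\quad(H\in\g).
\end{equation}
Define $c^+(g)$ in the same way, asking only that $\Phi$ be positive.
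Written in terms of Choi matrices, $c(g)$ is the semidefinite program
of \cite{OYM}.

Both numbers are finite. Indeed, the matrices in $\g$ are traceless, so
$g$ extends to a Hermitian-preserving map that kills $1$, and adding a
large multiple of $X\mapsto\tr(X)1$ makes it completely positive. The
minima are attained by compactness, and adding such a multiple shows
that \eqref{sdp} is also solvable for every larger $c$. Both functions
are subadditive and positively homogeneous on a finite dimensional
space, hence Lipschitz. They do not change if we add a scalar valued
map to $g$, or conjugate $g$ by a fixed unitary. Set
\[
c(f)=\max_{U_0\in G}c(g_{U_0}),\qquad
c^+(f)=\max_{U_0\in G}c^+(g_{U_0}).
\]
We write $X^\circ$ for the traceless part of a matrix $X$. The values
of $c(f)$ in the following lemma are those of \cite{OYM}.

\begin{lem}\label{values}
Let $G=\SU(d)$. For $f(U)=\overline U$, $U^\T$, $U^{-1}$ respectively,
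$c(f)$ equals $d-1$, $d+1$, $d^2-1$, and $c^+(f)$ equals $d-1$, $1$,
$d-1$.
\end{lem}

\begin{proof}
Up to conjugation, $g_{U_0}(H)$ is $-H^\T$, $H^\T$, $-H$ respectively.
Each of these maps $g$ is equivariant for $\SU(d)$, acting by
conjugation through a suitable representation on the target. We may
therefore average $\Phi$ over $\SU(d)$. Since $\g$ has no nonzero
invariant linear form, this gives
\begin{equation}\label{cov}
\Phi(X)=g(X^\circ)+\tfrac cd\tr(X)1 .
\end{equation}
So $\Phi(X)$ is $t\tr(X)1$ plus $-X^\T$, $X^\T$, $-X$, with $c=td-1$,
$td+1$, $td-1$. The Choi matrices show that $\Phi$ is completely
positive exactly when $t\ge1$, $t\ge1$, $t\ge d$. Evaluating on
projections of rank one shows that it is positive exactly when $t\ge1$,
$t\ge0$, $t\ge1$.
\end{proof}

\section{The kernels $K_{\mu\lambda}$}\label{3}\noindent
\subsection{}
In this section and the next, $U$ ranges over all of $\Gamma=\UU(d)$.
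We regard the input $\psi$ as a row vector, that is, as an element of
$\E^*$. Applying $U^\T$ then means passing from $\psi$ to $\psi U$. All
families are indexed by the pairs $(U,\psi)\in\Gamma\times\E^*$.

For a dominant weight $\lambda\in\Z^d$, negative entries being allowed,
let $(V_\lambda,\rho_\lambda)$ be the irreducible unitary
representation of $\Gamma$ with highest weight $\lambda$, and let
$d_\lambda$ be its dimension. Put
\[
\Pi_\lambda(U)=d_\lambda^{-1/2}\rho_\lambda(U)\in\End(V_\lambda).
\]
This is a unit vector, and its coordinates span the coefficient space
of $V_\lambda$.

Let $\e_1,\dots,\e_d$ be the standard basis of $\Z^d$. Write
$\mu\to\lambda$ if both weights are dominant and $\lambda-\mu$ is one
of the $\e_x$. By Pieri's rule,
$V_\mu\otimes\E=\bigoplus_{\mu\to\lambda}V_\lambda$ and
$V_\lambda\otimes\E^*=\bigoplus_{\mu\to\lambda}V_\mu$. For
$\mu\to\lambda$ choose an isometric $\Gamma$-map
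$j_{\mu\lambda}:V_\lambda\to V_\mu\otimes\E$, and define a family in
$\Hom(V_\lambda,V_\mu)$ by
\begin{equation}\label{theta}
\Theta_{\mu\lambda}(U,\psi)
=\sqrt{d/d_\lambda}\;(1\otimes\psi)\,j_{\mu\lambda}\,\rho_\lambda(U)
=\sqrt{d/d_\lambda}\;\bigl(\rho_\mu(U)\otimes\psi U\bigr)j_{\mu\lambda}.
\end{equation}
By Schur's lemma the partial trace of $j_{\mu\lambda}j_{\mu\lambda}^*$
over $V_\mu$ is $d_\lambda/d$, so this vector has norm $\|\psi\|$. Let
$K_{\mu\lambda}$ be the kernel of $\Theta_{\mu\lambda}$.

The first expression in \eqref{theta} involves $\psi$ and the second
involves $\psi U$. For this reason the same kernels describe both the
input and the desired output.

\begin{lem}\label{ends}
(a) The family $\Pi_\lambda(U)\otimes\psi$ has kernel
$\sum_{\mu\to\lambda}\frac{d_\mu}{d\,d_\lambda}K_{\mu\lambda}$.

\noindent(b) The family $\Pi_\mu(U)\otimes\psi U$ has kernel
$\sum_{\mu\to\lambda}\frac{d_\lambda}{d\,d_\mu}K_{\mu\lambda}$.
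\end{lem}

\begin{proof}
(a) View the family in $\Hom(V_\lambda,V_\lambda\otimes\E^*)$, and let
$p:V_\lambda\otimes\E^*\to V_\mu$ be the projection onto a summand. The
map $v\otimes\psi\mapsto(1\otimes\psi)j_{\mu\lambda}v$ is a nonzero
$\Gamma$-map, hence a multiple of $p$. So the component of the family
in this summand is a constant multiple of $\Theta_{\mu\lambda}$. The
partial trace of $p^*p$ over $V_\lambda$ is $d_\mu/d$, so the component
has squared norm $d_\mu\|\psi\|^2/(d\,d_\lambda)$.

(b) View the family in $\Hom(V_\mu\otimes\E,V_\mu)$. By \eqref{theta},
its restriction to the summand $V_\lambda$ is
$\sqrt{d_\lambda/(d\,d_\mu)}\,\Theta_{\mu\lambda}$.
\end{proof}

\subsection{}\label{arrow}
Write $K\rightsquigarrow K'$ if there is a family $\Xi$ with kernel
$K$, in some space $\E\otimes\HH$, such that $(U\otimes1)\Xi(U,\psi)$
has kernel $K'$. Taking direct sums shows that such relations may be
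added with nonnegative coefficients. By Lemma \ref{gram}, a chain
$K_0\rightsquigarrow K_1\rightsquigarrow\cdots\rightsquigarrow K_N$
gives an algorithm with $N$ queries that carries any prescribed family
with kernel $K_0$ to any prescribed family with kernel $K_N$, tensored
with a fixed vector.

\begin{prop}\label{step}
Suppose that $\mu$, $\mu+\e_x$, $\mu+\e_y$ and $\kappa=\mu+\e_x+\e_y$
are dominant.

\noindent(a) If $x=y$, then
$K_{\mu,\,\mu+\e_x}\rightsquigarrow K_{\mu+\e_x,\,\kappa}$.

\noindent(b) If $x\ne y$, put $r=(\mu_x-x)-(\mu_y-y)$. Then
\begin{multline*}
\bigl(1-\tfrac1r\bigr)K_{\mu,\,\mu+\e_x}
+\bigl(1+\tfrac1r\bigr)K_{\mu,\,\mu+\e_y}\\
\rightsquigarrow\
\bigl(1-\tfrac1r\bigr)K_{\mu+\e_x,\,\kappa}
+\bigl(1+\tfrac1r\bigr)K_{\mu+\e_y,\,\kappa}.
\end{multline*}
\end{prop}

\begin{proof}
Let $\nu$ range over the one or two weights with $\mu\to\nu\to\kappa$.
The isometries $t_\nu=(j_{\mu\nu}\otimes1)j_{\nu\kappa}$ form an
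orthonormal basis of $\Hom_\Gamma(V_\kappa,V_\mu\otimes\E\otimes\E)$,
for the inner product given by the scalar $t^*t'$. The flip $s$ of the
two copies of $\E$ acts on this space.

We recall how Young's orthogonal form gives the diagonal entries of
$s$. Let $X_1$ and $X_1'$ be the operator
$\sum_{a,b}\rho_\mu(e_{ab})\otimes e_{ba}$, where the $e_{ab}$ are the
matrix units, acting on $V_\mu$ together with the first and the second
copy of $\E$ respectively. Put $X_2=X_1'+s$. These operators are
Hermitian, and $X_2s-sX_1=1$. On $t_\nu$ they have as eigenvalues the
contents of the boxes added: if $\nu=\mu+\e_x$, then $X_1$ acts by
$\mu_x+1-x$ and $X_2$ by $\nu_y+1-y$. Hence
$\langle t_\nu,st_\nu\rangle$ is the reciprocal of the difference of
these eigenvalues. It is $1$ in case (a). In case (b) it is $-1/r$ for
$\nu=\mu+\e_x$ and $1/r$ for $\nu=\mu+\e_y$.

The projection $(1+s)/2$ therefore has trace $1$. Its image contains a
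unit vector $t=\sum_\nu\alpha_\nu t_\nu$, with $|\alpha_\nu|^2=1$ in
case (a) and $|\alpha_\nu|^2=\frac12(1\mp\frac1r)$ in case (b). Define
\[
\Xi(U,\psi)=\sqrt{d/d_\kappa}\;
\bigl(\rho_\mu(U)\otimes\psi U\otimes1\bigr)t
=\sum_\nu\alpha_\nu\sqrt{d_\nu/d_\kappa}\;
\bigl(\Theta_{\mu\nu}(U,\psi)\otimes1\bigr)j_{\nu\kappa}.
\]
This is a family in
$\Hom(V_\kappa,V_\mu\otimes\E)\simeq\E\otimes\Hom(V_\kappa,V_\mu)$. By
Schur's lemma, $\tr_\E(j_{\nu'\kappa}j_{\nu\kappa}^*)$ is
$d_\kappa/d_\nu$ if $\nu=\nu'$, and zero otherwise. So the maps
$Y\mapsto\sqrt{d_\nu/d_\kappa}\,(Y\otimes1)j_{\nu\kappa}$ are
isometries with orthogonal images, and $\Xi$ has kernel
$\sum_\nu|\alpha_\nu|^2K_{\mu\nu}$.

Now apply $U$ to the factor $\E$. Since $st=t$, we obtain
\begin{align*}
\sqrt{d/d_\kappa}\;\bigl(\rho_\mu(U)\otimes\psi U\otimes U\bigr)t
&=\sqrt{d/d_\kappa}\;\bigl(\rho_\mu(U)\otimes U\otimes\psi U\bigr)t\\
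&=\sum_\nu\alpha_\nu\,j_{\mu\nu}\,\Theta_{\nu\kappa}(U,\psi).
\end{align*}
The $j_{\mu\nu}$ are isometries with orthogonal images, so this family
has kernel $\sum_\nu|\alpha_\nu|^2K_{\nu\kappa}$.
\end{proof}

\section{The staircase program}\label{4}\noindent
\subsection{}
Put $\delta=(d-1,d-2,\dots,0)$ and $\omega=(1,\dots,1)$. Since
$V_\delta$ embeds in $\E^{\otimes d(d-1)/2}$, the vector
$\Pi_\delta(U)$ is a program requiring $d(d-1)/2$ queries: apply $U$ to
each tensor factor in one half of a maximally entangled state on
$V_\delta$. Because $V_{\delta+\omega}=V_\delta\otimes\det$, we have
\begin{equation}\label{twist}
\Pi_{\delta+\omega}(U)=\det(U)\,\Pi_\delta(U).
\end{equation}

We will pass from $\delta$ to $\delta+\omega$ along all paths at once.
For $\pi\in\Sym_d$ and $0\le t\le d$ put
\[
\pi[t]=\delta+\e_{\pi(1)}+\cdots+\e_{\pi(t)}.
\]
These weights are dominant, because $\delta$ is strictly decreasing.
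Put $\ell_x=\delta_x-x$ and
\[
w(\pi)=\frac1{d!}\prod_{a<b}
\Bigl(1-\frac1{\ell_{\pi(a)}-\ell_{\pi(b)}}\Bigr).
\]
The $\ell_x$ differ from one another by at least $2$, so $w(\pi)>0$.

\begin{lem}\label{marg}
For $1\le x\le d$ we have
\[
\sum_{\pi(1)=x}w(\pi)=\frac{d_{\delta-\e_x}}{d\,d_\delta},\qquad
\sum_{\pi(d)=x}w(\pi)=\frac{d_{\delta+\e_x}}{d\,d_\delta}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{sum} to the $\ell_y$ with $y\ne x$. It shows that the
two sums are $\frac1d\prod_{y\ne x}\bigl(1\mp\frac1{\ell_x-\ell_y}\bigr)$.
By Weyl's dimension formula the product is
$d_{\delta\mp\e_x}/d_\delta$.
\end{proof}

\begin{thm}\label{main}
Let $d\ge2$. With the program $\Pi_\delta(U)$ there are catalytic
algorithms

\noindent(a) for $U^\T$, using $d+1$ queries;

\noindent(b) for $U^{-1}$, using $d^2-1$ queries.
\end{thm}

\begin{proof}
(a) Let $K_0$ be the kernel of $\Pi_\delta(U)\otimes\psi$, and let
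$K_{d+1}$ be the kernel of $\Pi_{\delta+\omega}(U)\otimes\psi U$. For
$1\le t\le d$ put
\[
K_t=\sum_{\pi\in\Sym_d}w(\pi)\,K_{\pi[t-1],\,\pi[t]}.
\]
By \S\ref{arrow} and \eqref{twist}, it is enough to show that
$K_t\rightsquigarrow K_{t+1}$ for $0\le t\le d$.

First let $t=0$. Lemmas \ref{ends}(a) and \ref{marg} give
\[
K_0=\sum_x\frac{d_{\delta-\e_x}}{d\,d_\delta}K_{\delta-\e_x,\,\delta},
\qquad
K_1=\sum_x\frac{d_{\delta-\e_x}}{d\,d_\delta}K_{\delta,\,\delta+\e_x}.
\]
Proposition \ref{step}(a) applies to each term.

Next let $1\le t<d$. Pair each $\pi$ with the permutation $\pi'$
obtained by exchanging the values $x=\pi(t)$ and $y=\pi(t+1)$. The two
paths share the weights $\mu=\pi[t-1]$ and $\kappa=\pi[t+1]$. Neither
$\e_x$ nor $\e_y$ has been added in forming $\mu$, so the number $r$ of
Proposition \ref{step}(b) is $\ell_x-\ell_y$. The products defining
$w(\pi)$ and $w(\pi')$ differ in one factor, which is $1-1/r$ for $\pi$
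and $1+1/r$ for $\pi'$. Proposition \ref{step}(b) thus carries the
terms of $K_t$ indexed by $\pi$ and $\pi'$ to the corresponding terms
of $K_{t+1}$. Now add over all pairs.

Finally let $t=d$. Adding $\omega$ to a weight does not change the
dimension, so Lemmas \ref{marg} and \ref{ends}(b) give
\[
K_d=\sum_x\frac{d_{\delta+\e_x}}{d\,d_\delta}
K_{\delta+\omega-\e_x,\,\delta+\omega},\qquad
K_{d+1}=\sum_x\frac{d_{\delta+\e_x}}{d\,d_\delta}
K_{\delta+\omega,\,\delta+\omega+\e_x}.
\]
Again Proposition \ref{step}(a) applies to each term.

(b) The isomorphism $\E^*\otimes\det\simeq\Lambda^{d-1}\E$ provides an
isometry $J:\C^d\to(\C^d)^{\otimes(d-1)}$ with
$U^{\otimes(d-1)}J=\det(U)\,J\,\overline U$ for all $U\in\Gamma$.
Replacing $U$ by $U^\T$ gives
\[
(U^\T)^{\otimes(d-1)}J=\det(U)\,J\,U^{-1}.
\]
Apply $J$, run the algorithm of (a) on each of the $d-1$ factors in
turn with the same program, and undo $J$. This takes $(d-1)(d+1)$
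queries.
\end{proof}

The same isometry $J$ gives $\overline U$ with $d-1$ queries and no
program \cite{MSM}. Combining the three constructions yields the
following.

\begin{cor}
An algorithm making $k_1$, $k_2$, $k_3$, $k_4$ queries to $U$,
$\overline U$, $U^\T$, $U^{-1}$ respectively, in any order, can be
simulated exactly with
\[
k_1+(d-1)k_2+(d+1)k_3+(d^2-1)k_4+\tfrac12d(d-1)
\]
queries to $U$.
\end{cor}

\section{Lower bounds}\label{5}\noindent
Return to the setting of \S\ref{2}. From now on the letter $C$, and
the constants implicit in $O(\cdot)$, depend only on $G$ and $f$. They
may change from line to line.

\begin{prop}\label{lower}
For all $k\ge1$ and $0\le\eps\le1$ we have

\noindent(a) $\Ns(k,\eps)\ge\bigl(c(f)-C\eps^{1/4}\bigr)k$;

\noindent(b) $\Np(k,\eps)\ge\bigl(c^+(f)-C\eps^{1/4}\bigr)k$, if
$G=\SU(d)$.
\end{prop}

\begin{proof}
Fix $U_0\in G$ and put $g=g_{U_0}$. In case (a) let
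$F(U)=(f(U_0)^{-1}f(U))^k$ and $\gamma=g$. In case (b) let
$F(U)=f(U)^{\otimes k}$ and $\gamma(H)=\frac1k\sum_ig(H)_{(i)}$, where
the subscript indicates the tensor factor acted on. Let $H\in\g$ with
$\|H\|\le1$, let $0<\tau\le1$, and put $U=U_0e^{i\tau H/k}$. We have
$f(U_0)^{-1}f(U)=e^{i\tau g(H)/k}+O(\tau^2/k^2)$, so in both cases
\begin{equation}\label{low1}
F(U_0)^*F(U)=1+i\tau\gamma(H)+O(\tau^2).
\end{equation}

Suppose that the channel of the algorithm \eqref{alg} is within $\eps$
of $\Ad F$ on all of $G$. We may assume that $N\le(c(f)+1)k$. Let $B_j$
be the isometry that precedes the $j$th query in $W(U_0)$, and put
$\Psi(X)=\frac1k\sum_jB_j^*(X\otimes1)B_j$. This map is completely
positive, and $\Psi(1)=(N/k)1$. The second derivative of
$W(U_0e^{isH})$ with respect to $s$ has norm at most $N^2$. Taylor's
formula therefore gives
\begin{equation}\label{low2}
W(U_0)^*W(U)=1+i\tau\Psi(H)+O(\tau^2).
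\end{equation}

By Lemma \ref{close}, applied at $U_0$ and at $U$, there is a scalar
$z$ with $|z|\le1$ and
\[
\|W(U_0)^*W(U)-zF(U_0)^*F(U)\|\le2\sqrt\eps.
\]
Comparing \eqref{low1} with \eqref{low2}, we find first that
$1-z=O(\tau+\sqrt\eps)$, and then that
\[
i\tau\bigl(\Psi(H)-\gamma(H)\bigr)=(z-1)1+O(\tau^2+\sqrt\eps).
\]
Take $\tau=\eps^{1/4}$, or let $\tau\to0$ if $\eps=0$. It follows that
\begin{equation}\label{low3}
\operatorname{dist}\bigl(\Psi(H)-\gamma(H),\ \R\cdot1\bigr)
\le C\eps^{1/4}\qquad(H\in\g,\ \|H\|\le1).
\end{equation}

(a) The restriction of $\Psi$ to $\g$ has cost at most $N/k$. By
\eqref{low3}, its traceless part is within $O(\eps^{1/4})$ of the
traceless part of $g$. As $c$ is Lipschitz, we get
$c(g)\le N/k+C\eps^{1/4}$. Now maximize over $U_0$.

(b) For a unit vector $\phi\in\C^D$ put
$\Psi_\phi(X)=\langle\phi^{\otimes k},\Psi(X)\phi^{\otimes k}\rangle$.
This is a positive functional with $\Psi_\phi(1)=N/k$. By \eqref{low3},
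for $H\in\g$ with $\|H\|\le1$, the number
$\Psi_\phi(H)-\langle\phi,g(H)\phi\rangle$ changes by at most
$\eta=2C\eps^{1/4}$ as $\phi$ varies. Fix a unit vector $\phi_0$ and
define
\[
\Phi(X)=g(X^\circ)+\bigl(\Psi_{\phi_0}(X)
-\langle\phi_0,g(X^\circ)\phi_0\rangle+\eta\tr X\bigr)1.
\]
If $X$ is a projection of rank one, then $X^\circ\in\g$ and
$\|X^\circ\|\le1$. Hence
$\langle\phi,\Phi(X)\phi\rangle\ge\Psi_\phi(X)\ge0$ for every unit
$\phi$. So $\Phi$ is positive, and it satisfies \eqref{sdp} with
$c=N/k+d\eta$. Again maximize over $U_0$.
\end{proof}

The case $\eps=0$ of (a) is the bound of \cite{OYM}. Together with
Lemma \ref{values} and Theorem \ref{main} it determines the exact
complexity up to a term independent of $k$.

\begin{cor}\label{exact}
Let $G=\SU(d)$. Put $M=d+1$ if $f(U)=U^\T$, and $M=d^2-1$ if
$f(U)=U^{-1}$. Then for every $k\ge1$
\[
Mk\le\Ns(k,0)\le Mk+\tfrac12d(d-1).
\]
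In particular, $M$ is the least number of queries of a catalytic
algorithm for $f$, over all programs.
\end{cor}

\section{The sequential rate}\label{6}\noindent
\subsection{}\label{tomo}
We use the following result of Haah, Kothari, O'Donnell and Tang
\cite{HKOT}. For every $0<\xi<1$ there is an algorithm with
$O(d^2/\xi)$ queries which outputs a classical description of a unitary
$\widehat U$, such that the expectation of
$\|\Ad\widehat U-\Ad U\|_\diamond^2$ is at most $\xi^2$.

We will pay for such an estimate once. After that, each use of $f(U)$
only needs to be correct to first order about the estimate. The first
order step is a randomized simulation of the kind used for Hamiltonians
in \cite{Campbell,OKSM}.

\begin{thm}\label{seq}
Let $G$ be a closed subgroup of $\SU(d)$, and let $f$ be as in
\S\ref{2}. For each $\eps>0$ and all sufficiently large $k$ we have
$\Ns(k,\eps)\le c(f)k+O(k^{3/4})$. Consequently
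\[
\lim_{\eps\to0}\ \liminf_{k\to\infty}\frac{\Ns(k,\eps)}k
=\lim_{\eps\to0}\ \limsup_{k\to\infty}\frac{\Ns(k,\eps)}k=c(f).
\]
\end{thm}

\begin{proof}
The second claim follows from the first and Proposition
\ref{lower}(a). To prove the first, put $c=c(f)$ and $\eta=k^{-2/3}$.

Run the algorithm of \S\ref{tomo} with $\xi=k^{-3/4}$. By Markov's
inequality, its output is within $\eta$ of $U$, as a channel, except
with probability at most $k^{-1/6}$. Round the output to the nearest
element $U_0$ of a fixed finite $\eta$-net of $G$, again comparing
channels. The map from the compact Lie group $G$ to the projective
unitary group has as kernel the finite group of scalars in $G$. So if
the estimate was good and $k$ is large, then
\[
U_0^{-1}U=\zeta e^{iH},\qquad H\in\g,\quad\|H\|=O(\eta),
\]
with $\zeta$ a scalar in $G$. In that case
\begin{equation}\label{seq1}
\Ad\bigl(f(U_0)^{-1}f(U)\bigr)
=\mathrm{id}+i[g_{U_0}(H),\,\cdot\,]+O(\eta^2).
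\end{equation}

If $c=0$, then \eqref{seq1} shows that $f(U_0)$ itself simulates $f(U)$
with error $O(\eta^2)$. Suppose that $c>0$, and choose a completely
positive $\Phi$ satisfying \eqref{sdp} for $g_{U_0}$ and this value of
$c$. By Stinespring's theorem, $\Phi(X)=c\,A^*(X\otimes1)A$ for some
isometry $A:\C^D\to\E\otimes\HH$. Consider the following operation,
which makes one query. Apply $A$, then apply $U_0^{-1}U$ to $\E$, and
measure the projection $AA^*$. If the outcome is the image of $A$,
apply $A^*$. Otherwise output a fixed state.

Up to the phase $\zeta$, the first outcome has Kraus operator
\[
A^*(e^{iH}\otimes1)A=1+\tfrac ic\Phi(H)+O(\eta^2).
\]
The other outcome contributes a map of diamond norm
$\|(1-AA^*)(e^{iH}\otimes1)A\|^2=O(\eta^2)$. Scalars do not affect
commutators, so the operation is the channel
\[
\mathrm{id}+\tfrac ic[g_{U_0}(H),\,\cdot\,]+O(\eta^2).
\]

To simulate one query to $f(U)$, make $m=\lceil c\rceil$ rounds, and in
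each round perform this operation with probability $c/m$,
independently. Then apply $f(U_0)$. The $m$ rounds compose to
$\mathrm{id}+i[g_{U_0}(H),\,\cdot\,]+O(\eta^2)$. By \eqref{seq1}, the
simulation is within $O(\eta^2)$ of $\Ad f(U)$. Replacing all $k$
queries of a given algorithm in this way introduces an error
$O(k\eta^2)=O(k^{-1/3})$.

The number of queries made after the estimation is binomial with mean
$ck$. We abort if it is about to exceed $ck+k^{3/4}$, which by
Chebyshev's inequality has probability $O(k^{-1/2})$. Altogether we
make at most $ck+O(k^{3/4})$ queries on every branch, and the error is
$O(k^{-1/6})$, uniformly in $U$.
\end{proof}

\section{The parallel rate}\label{7}\noindent
\subsection{}\label{definetti}
We need the finite de Finetti theorem in the following form
\cite{CKMR}. Suppose that a state on $\C^d\otimes(\C^D)^{\otimes b}$ is
invariant under permutations of the last $b$ factors. Then its marginal
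on the first two factors is within $O(D^2/b)$, in trace norm, of a
separable state.

\begin{lem}\label{tensor}
For all $b\ge1$ we have $c(f^{\otimes b})\le b\,c^+(f)+C$.
\end{lem}

\begin{proof}
Fix $U_0$, and let $\Phi$ be a positive map satisfying \eqref{sdp} for
$g_{U_0}$ with $c=c^+(f)$. Its Choi matrix $J$ has norm $O(1)$, and has
nonnegative expectation in every separable state.

The map $\Phi_b(X)=\sum_{i=1}^b\Phi(X)_{(i)}$ has Choi matrix
$J_b=\sum_iJ_{0i}$, where $J_{0i}$ acts on $\C^d$ and the $i$th copy of
$\C^D$. Since $J_b$ commutes with permutations of these copies, its
least eigenvalue is its expectation in some invariant state $\sigma$.
By \S\ref{definetti} this expectation is $b\tr(J\sigma_{01})\ge-C$.
Hence $X\mapsto\Phi_b(X)+C\tr(X)1$ is completely positive. It satisfies
\eqref{sdp} for the derivative $\sum_ig_{U_0}(H)_{(i)}$ of
$f^{\otimes b}$, with $c=b\,c^+(f)+Cd$.
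\end{proof}

\begin{thm}\label{par}
Let $G=\SU(d)$, and let $f$ be as in \S\ref{2}. Then
\[
\lim_{\eps\to0}\ \liminf_{k\to\infty}\frac{\Np(k,\eps)}k
=\lim_{\eps\to0}\ \limsup_{k\to\infty}\frac{\Np(k,\eps)}k=c^+(f).
\]
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{lower}(b). For the upper bound, fix
$b$ and $\eps>0$. The channel $\Ad f(U)^{\otimes k}$ can be implemented
with $\lceil k/b\rceil$ queries to $f(U)^{\otimes b}$. Theorem
\ref{seq} for $f^{\otimes b}$, together with Lemma \ref{tensor}, gives
\[
\limsup_{k\to\infty}\frac{\Np(k,\eps)}k\le\frac{c(f^{\otimes b})}b
\le c^+(f)+\frac Cb.
\]
Now let $b\to\infty$.
\end{proof}

The table in the introduction follows from Theorems \ref{seq} and
\ref{par} and Lemma \ref{values}. In particular, the factor $d+1$
between the two rates for the transpose measures the failure of
$X\mapsto X^\T$ to be completely positive.

\section{Examples}\label{8}\noindent
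\subsection{Small dimensions}
For $d=2$ the program takes one query and each use takes three, as in
\cite{YSM}. For $d=3$ we have $\delta=(2,1,0)$ and $d_\delta=8$, and
the weights of the six paths are
\[
\begin{array}{c|cccccc}
\pi & 123&132&213&231&312&321\\ \hline
32\,w(\pi) & 1&3&3&5&5&15 .
\end{array}
\]
Grouping by $\pi(1)$ gives $\frac3{24}$, $\frac6{24}$, $\frac{15}{24}$.
The numerators are the dimensions of the summands of
$V_\delta\otimes\E^*$, whose highest weights are $(1,1,0)$, $(2,0,0)$
and $(2,1,-1)$. Here $k$ transpositions take $4k+3$ queries and $k$
inversions take $8k+3$. For one transposition this agrees with the
seven queries found numerically in \cite{GYMO}.

\subsection{Mixed tensor space}
Let $G=\SU(d)$ and $f(U)=(U^\T)^{\otimes r}\otimes(U^{-1})^{\otimes s}$.
The derivative $g$ is again equivariant up to conjugation, so $\Phi$
may be taken of the form \eqref{cov}. For a projection $X$ of rank one,
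the least eigenvalue of $g(X^\circ)$ is $-r/d-s(d-1)/d$. Hence
\[
c^+(f)=r+(d-1)s.
\]
This is the degree of the ordinary Schur algebra which maps onto the
rational Schur algebra $S(d;r,s)$ in \cite[\S6]{DD}.

\subsection{Orthogonal matrices}
Let $G=\SO(d)$ and $f(U)=U^{-1}$. After averaging over the orthogonal
group we may take $\Phi(X)=\alpha X+\beta X^\T+t\tr(X)1$. The matrices
in $\g$ are antisymmetric, so \eqref{sdp} says that $\alpha=\beta-1$
and $c=2\beta-1+td$. Complete positivity means that $t\ge|\beta|$ and
$t\ge d-(d+1)\beta$. These inequalities imply
\[
td\ge(d-1)\beta+d-(d+1)\beta=d-2\beta,
\]
with equality for $t=\beta=d/(d+2)$. So $c(f)=d-1$, which is the lower
bound found in \cite{OYM}. By Theorem \ref{seq} it is the true
sequential rate, for every $d$.

\begin{rmk}
Theorems \ref{seq} and \ref{par} cannot hold with $\eps=0$ for general
$f$, since the channel of \eqref{alg} is a polynomial in the entries of
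$U$ and $\overline U$. We have proved zero error attainment only for
the sequential rates in Corollary \ref{exact}. We have not determined
whether the parallel rates for the transpose and the inverse can be
attained with zero error, or whether a program shorter than
$\Pi_\delta$ would suffice in Theorem \ref{main}.
\end{rmk}

\end{document}
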